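\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathfrak F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\uhp}{\upharpoonright}
\newcommand{\Cov}[3]{#1\sqsubset(#2)_{#3}}
\newcommand{\notCov}[3]{#1\not\sqsubset(#2)_{#3}}

\title{Decompositions of edge-colored complete graphs\\ into monochromatic degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
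\maketitle

\begin{abstract}
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Let $F_1,F_2,\dots$ be $d$-degenerate graphs such that $F_n$ has $n$ vertices and maximum degree at most $\lambda n/\log n$, where $\lambda\ge1$. Proving a partition version of the Burr--Erd\H os conjecture and answering a question of Corsten and Mendon\c ca, we show that
\begin{itemize}
\item the vertex set of every $r$-edge colored finite complete graph can be partitioned into at most $C\lambda$ monochromatic copies of graphs $F_n$, where $C$ depends only on $r$ and $d$;
\item the linear dependence on $\lambda$ is optimal, already for forests and two colors, so $n/\log n$ is the largest order of the degrees that guarantees a bounded number of pieces;
\item if the $F_n$ are the initial segments of a locally finite graph $H$, then the same bound holds for the countably infinite complete graph, with $H$ also allowed as a piece.
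\end{itemize}
\end{abstract}

\section{Introduction}

Our aim is to find out how large the degrees of sparse graphs may be if a bounded number of their monochromatic copies is to partition every edge-colored complete graph.

Rado \cite{R} showed that $r$ disjoint monochromatic paths cover the vertices of any $r$-edge colored $K_\NN$. Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS} proved that boundedly many disjoint monochromatic $k^{th}$ powers of paths cover all but finitely many vertices, and asked for a bound with no vertex left over. This leads to finite complete graphs. For a sequence $\FF=(F_1,F_2,\dots)$ of graphs, where $F_n$ has $n$ vertices, we follow \cite{ESSS} and write
\[
\Cov{G}{\FF}{r,m}
\]
if every $r$-edge coloring of $G$ admits a partition of the vertices into at most $m$ monochromatic copies of members of $\FF$. The question is when $\Cov{K_N}{\FF}{r,m}$ holds with $m$ independent of $N$.

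Erd\H os, Gy\'arf\'as and Pyber \cite{EGyP} proved this for cycles. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan \cite{BCFPS} proved it for powers of cycles, which settled the problem from \cite{ESSS}. For arbitrary sequences of bounded maximum degree it is due to Grinshpun and S\'ark\"ozy \cite{GS} when $r=2$, and to Corsten and Mendon\c ca \cite{CM} in general. Through the blow-up lemma of \cite{BKTW}, these two results extend to graphs of bounded arrangeability and maximum degree at most $\sqrt n/\log n$.

One of the $m$ pieces has at least $N/m$ vertices, so such theorems are spanning counterparts of linear bounds on Ramsey numbers. Burr and Erd\H os \cite{BE} conjectured that linear bounds hold in the wider class of $d$-degenerate graphs, and this was proved by Lee \cite{L}; see \cite{CL,DS} for recent quantitative improvements. For partitions, degeneracy alone is not enough: Pokrovskiy observed that stars are a counterexample (see \cite{CM}). Corsten and Mendon\c ca \cite{CM} asked whether there is some function $g(n)\to\infty$, however slowly growing, such that bounded degeneracy together with $\Delta(F_n)\le g(n)$ suffices.

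We answer this question and find the optimal order of $g$. Call $\FF$ a \emph{$(d,\lambda)$-sequence}, where $\lambda\ge1$, if every $F_n$ is $d$-degenerate and $\Delta(F_n)\le\lambda n/\log n$ for $n\ge2$. In Section \ref{sc:finite} we prove that there is $C=C(r,d)$ such that
\begin{equation}\label{eq:main}
\Cov{K_N}{\FF}{r,\,C\lambda}
\end{equation}
for all $N$ and all $(d,\lambda)$-sequences $\FF$ (Theorem \ref{tm:main}). The theorem also covers host graphs of bounded independence number. It applies, for instance, to trees, to planar graphs and to graphs from any proper minor-closed class, provided that the degrees are $O(n/\log n)$.

The bound has the right order in the whole range of $\lambda$. If $N$ is large and $1\le\lambda\le\log N$, then there is a $(1,\lambda)$-sequence $\FF$ with
\begin{equation}
\notCov{K_N}{\FF}{2,\,\lambda/4}
\end{equation}
(Theorem \ref{tm:sharp}). At the end point $\lambda=\log N$ the degree condition is void for $n\le N$. Thus $O(\log N)$ pieces suffice for \emph{every} sequence of $d$-degenerate graphs, and stars are a worst case up to a constant factor.

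The proofs in \cite{GS,CM} embed spanning graphs by the blow-up lemma. We only embed graphs that are much smaller than their host, and then exchange some of their vertices of low degree. Section \ref{sc:embed} sets up a random embedding. Section \ref{sc:cover} contains the main new step. A single random copy of $F_n$ may be useless for covering a given vertex, because of one badly placed vertex of the copy. We show by an orthogonality argument that several independent copies together can cover all vertices of a prescribed set at once. The absorbers of Section \ref{sc:finite} are obtained by applying a linear Ramsey bound to an auxiliary degenerate graph.

In Section \ref{sc:infinite} we return to $K_\NN$ and extend the result on powers of paths to locally finite degenerate graphs (Theorem \ref{tm:infinite}). Section \ref{sc:problems} lists some open problems.

\section{Notations, preliminaries}

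Logarithms are to base $2$, and $r,d,\alpha$ are positive integers. Copies need not be induced. We write $N(v)$ for the neighborhood of a vertex, and $N[Z]$ for the set of common neighbors of a set or sequence $Z$ of vertices. We set
\[
q=d+1.
\]
A $d$-degenerate graph always comes with an order witnessing this. The earlier neighbors of a vertex $x$ are its \emph{parents}, and $P(x)$ is the set of them.

\begin{obs}\label{ob:slots}
A $d$-degenerate graph on $m$ vertices is $q$-colorable, and it has an independent set of at least $m/(2q)$ vertices, each of degree at most $4d$.
\end{obs}

Indeed, it can be colored greedily. It has at most $dm$ edges, so at least half of its vertices have degree at most $4d$.

\begin{definition}
Let $Q_1,\dots,Q_s$ be disjoint non-empty vertex sets. A \emph{transversal clique} is an element of $Q_1\times\dots\times Q_s$ whose entries are pairwise adjacent. The proportion of transversal cliques in this product is the \emph{clique density} of $(Q_1,\dots,Q_s)$. A further vertex $v$ is \emph{$\delta$-attached} to $(Q_1,\dots,Q_s)$ if $N(v)$ contains at least $\delta\prod_i|Q_i|$ transversal cliques.
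\end{definition}

In an edge-colored graph we use these notions \emph{in color $c$}, referring to the graph formed by the edges of that color. Note that a $\delta$-attached vertex remains $\delta/2$-attached if at most $\delta|Q_i|/(2s)$ vertices are deleted from each $Q_i$.

\begin{obs}\label{ob:ramsey}
For all $r,\alpha,s$ there is $M$ with the following property. Among any $M$ disjoint non-empty vertex sets in an $r$-edge colored graph of independence number at most $\alpha$, there are $s$ whose clique density in some color is at least $1/\bigl(r\binom Ms\bigr)$.
\end{obs}

To see this, take $M$ so large that any $M$ vertices contain a monochromatic $K_s$, and pick a random vertex from each set.

We use three standard concentration inequalities \cite{H,McD}.
\begin{itemize}
\item (Chernoff) If $X$ is binomial, then $\PP(X<\EE X/2)\le e^{-\EE X/8}$.
\item (Hoeffding) The mean of a $[0,1]$-valued function over a uniformly random $N$-element subset of its domain falls more than $\gamma$ below its overall mean with probability at most $e^{-2\gamma^2N}$.
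\item (McDiarmid) If $X$ is a function of independent variables, and changing the $i^{th}$ one changes $X$ by at most $w_i$, then $\PP(X<\EE X-a)\le\exp(-2a^2/\sum_iw_i^2)$ for $a>0$.
\end{itemize}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$\eps$-regular} if the edge density between any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$ is within $\eps$ of the density of $(X,Y)$. Subsets of at least half the size then form a $2\eps$-regular pair. We need Szemer\'edi's regularity lemma in the following form (see \cite{KS}).

\begin{lemma}\label{lm:reg}
For all $q$ and $\eps>0$ there is $h_0$ such that the following holds. Let $Q_1,\dots,Q_q$ be disjoint vertex sets of a graph, of common size $N\ge h_0$. Then there are disjoint \emph{clusters} of a common size at least $N/h_0$, each contained in some $Q_i$, such that at most $\eps N$ vertices of $\bigcup_iQ_i$ are in no cluster, and at most $\eps N^2$ pairs of vertices lie in two distinct clusters that do not form an $\eps$-regular pair.
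\end{lemma}

\begin{lemma}\label{lm:inter}
For all $\ell\in\NN$ and $\delta,\gamma>0$ there is $\eps>0$ such that the following holds. Suppose that the pairs $(V_i,V_j)$, $i\neq j$, are $\eps$-regular with densities $\rho_{ij}\ge\delta$. Fix $j$ and indices $i_1,\dots,i_k\ne j$, not necessarily distinct, with $k\le\ell$. If $z_s\in V_{i_s}$ are chosen independently and uniformly, then with probability at least $1-\gamma$
\[
\Bigl|\frac{|N[z_1,\dots,z_k]\cap V_j|}{|V_j|}-\prod_{s\le k}\rho_{i_sj}\Bigr|\le\gamma .
\]
\end{lemma}

\begin{proof}
If $Y\subseteq V_j$ and $|Y|\ge\eps|V_j|$, then all but $2\eps|V_i|$ vertices of $V_i$ have $(\rho_{ij}\pm\eps)|Y|$ neighbors in $Y$. Apply this to $z_1,\dots,z_k$ in turn.
\end{proof}

Finally, we quote a lemma of Montgomery.

\begin{lemma}[Montgomery \cite{M}]\label{lm:template}
For every sufficiently large $h$ there is a bipartite graph of maximum degree at most $100$, with classes $I$ and $Y\cup Z$, where $|I|=3h$, $|Y|=|Z|=2h$ and $Y\cap Z=\emptyset$, such that for every $h$-element set $Z'\subseteq Z$ there is a perfect matching between $I$ and $Y\cup Z'$.
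\end{lemma}

\section{Random embeddings of degenerate graphs}\label{sc:embed}

The method of this section is that of Lee \cite{L}: defects, the random greedy process and the change of measure in Lemma \ref{lm:process} all come from his paper. Dependent random choice with a complete multipartite configuration appears in the work of Fox, Sankar, Simkin and Zhou \cite{FSSZ}. We need information on the distribution of the embedding, so we give a complete proof. It is short because we do not optimize constants, and because we divide the host according to the size of the defect instead of dividing the embedded graph into layers.

Fix $d$ and $0<\delta<1$, and put
\[
t=8d,\qquad p=\delta^{t^q},\qquad\mu=2q^{d+2}/p,\qquad B=64^d\mu .
\]
Throughout the section $n$ is large in terms of $d$ and $\delta$, the graph $G$ has at most $(q+1)n$ vertices, and $V_1,\dots,V_q$ are disjoint $n$-element vertex sets with clique density at least $\delta$. Let $V=\bigcup_jV_j$ and $N_j[Z]=N[Z]\cap V_j$.

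\begin{definition}
A \emph{frame} is a family $T=(T_1,\dots,T_q)$ of sequences $T_i\in V_i^t$, repetitions allowed, such that every entry of $T_i$ is adjacent to every entry of $T_j$ whenever $i\ne j$. Let $T_{-j}$ be the concatenation of the $T_i$ with $i\ne j$, and let $A_j(T)=N_j[T_{-j}]$.

A \emph{$j$-query} is a sequence $a$ of length $|a|\le d$ with entries in $\bigcup_{i\ne j}A_i(T)$. Its \emph{defect} is
\[
\omega_j(a)=\frac{n}{|N_j[T_{-j},a]|}\ge1 .
\]
The frame is \emph{good} if $\sum_j\sum_an^{-|a|}\omega_j(a)^t\le\mu$, where $a$ runs over the $j$-queries.
\end{definition}

The set $N_j[T_{-j},a]$ contains all entries of $T_j$, so defects are finite. In a good frame every defect is at most $(\mu n^d)^{1/t}\le n^{1/3}$.

\begin{lemma}\label{lm:frames}
There are at least $pn^{qt}/2$ good frames.
\end{lemma}

\begin{proof}
Choose $t$ vertices from each of $V_1,\dots,V_i$ and one from each other set, independently and uniformly. Let $\delta_i$ be the probability that all transversals of the chosen vertices are cliques. Conditioning on the choices outside $V_{i+1}$ and using convexity, we get $\delta_{i+1}\ge\delta_i^t$. Since $\delta_0\ge\delta$, there are at least $pn^{qt}$ frames.

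Fix $j$, the sequence $T_{-j}$ and a sequence $a$ of at most $d$ vertices of $V$. At most $|N_j[T_{-j},a]|^t$ choices of $T_j$ give a frame for which $a$ is a $j$-query. Together they contribute at most $n^t$ to the sum of $\omega_j(a)^t$. Hence
\[
\sum_T\sum_j\sum_an^{-|a|}\omega_j(a)^t\le q\,n^{(q-1)t}\sum_{l=0}^d(qn)^ln^{-l}n^t\le q^{d+2}n^{qt}.
\]
By Markov's inequality at least half of the frames are good.
\end{proof}

Next, put each vertex of $V$ independently into a set $U_k$, $k\ge1$, with probability $2^{-k}$. By Chernoff's inequality and a union bound over polynomially many events, we can fix a partition $V=\bigcup_kU_k$ such that
\begin{equation}\label{eq:U}
|S\cap U_k|\ge2^{-k-1}|S|
\end{equation}
whenever $2^k\le2n^{1/3}$, $|S|\ge n^{2/3}$, and $S=N_j[Z]$ for some $j$ and some sequence $Z$ of at most $qt+d+1$ vertices of $G$.

\begin{definition}[The process]
Let $F$ be a $d$-degenerate graph with a proper coloring $\chi:V(F)\to\{1,\dots,q\}$. Suppose that each vertex $x$ is given a good frame $T(x)$, and that adjacent vertices have the same frame. We choose $\psi(x)\in A_{\chi(x)}(T(x))$ for the vertices $x$ in order.

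When $x$ is reached and $\chi(x)=j$, the images of its parents form a $j$-query for $T(x)$. Let
\[
\Gamma(x)=N_j[T(x)_{-j},\psi(P(x))],\qquad\omega(x)=n/|\Gamma(x)| .
\]
The \emph{level} of $x$ is the integer $k$ with $2^{k-1}\le\omega(x)<2^k$, and its \emph{pool} is $\Gamma(x)\cap U_k$. If at least half of the pool is still unused, then $\psi(x)$ is a uniformly random unused vertex of the pool. Otherwise it is a uniformly random vertex of the pool.
\end{definition}

The map $\psi$ is always a homomorphism. As $\omega(x)\le n^{1/3}$, inequality \eqref{eq:U} applies to $\Gamma(x)$ and gives
\begin{equation}\label{eq:pool}
|\Gamma(x)\cap U_k|\ge\frac{n}{2^{k+1}\omega(x)}\ge\frac n{4\omega(x)^2}.
\end{equation}
So, given the earlier choices, $\psi(x)$ takes each value with probability at most $8\omega(x)^2/n$.

\begin{lemma}\label{lm:process}
For every choice of the frames the following hold.
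\begin{enumerate}[$($a$)$]
\item $\EE\,\omega(x)^{4d}\le B$ for all $x\in V(F)$.
\item If $S\subseteq V(F)$, $|S|\le2d$ and $\mathcal E\subseteq\prod_{y\in S}V_{\chi(y)}$, then
$\PP(\psi\uhp S\in\mathcal E)\le B\bigl(|\mathcal E|/n^{|S|}\bigr)^{1/2}$.
\item If $|V(F)|\le n/(320B)$, then $\psi$ is injective with probability at least $0.9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A_x=A_{\chi(x)}(T(x))$. For $\psi\in\prod_xA_x$ let $\theta_x(\psi)$ be the probability that our rule chooses $\psi(x)$ when the earlier vertices are mapped according to $\psi$. The rule makes sense for every such history, and the outcome $\psi$ has probability $\prod_x\theta_x(\psi)$.

Fix $S$ with $|S|\le2d$, and let $\theta'=\prod_{x\notin S}\theta_x$. For each $a\in\prod_{y\in S}A_y$, the sum of $\theta'(\psi)$ over all $\psi$ extending $a$ equals $1$. Hence, for any function $f\ge0$ on $\prod_{y\in S}A_y$, the Cauchy--Schwarz inequality gives
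\begin{align*}
\bigl(\EE f(\psi\uhp S)\bigr)^2
&=\Bigl(\sum_\psi\theta'\,f(\psi\uhp S)\prod_{y\in S}\theta_y\Bigr)^2
\le\Bigl(\sum_\psi\theta'\,f(\psi\uhp S)^2\Bigr)\Bigl(\sum_\psi\theta'\prod_{y\in S}\theta_y^2\Bigr)\\
&=\sum_af(a)^2\cdot\EE\prod_{y\in S}\theta_y
\le64^d\,n^{-|S|}\sum_af(a)^2\cdot\EE\prod_{y\in S}\omega(y)^2 .
\end{align*}
If $S\neq\emptyset$, then the last product is at most the average of $\omega(y)^{4d}$ over $y\in S$. So if (a) holds for the vertices of $S$, then
\begin{equation}\label{eq:change}
\bigl(\EE f(\psi\uhp S)\bigr)^2\le64^dB\,n^{-|S|}\sum_af(a)^2 .
\end{equation}

We prove (a) by induction along the order. Apply \eqref{eq:change} with $S=P(x)$ and $f=\omega_{\chi(x)}^{4d}$. Since $8d=t$ and $T(x)$ is good, the right side is at most $64^dB\mu=B^2$. Now (b) follows from \eqref{eq:change} with $f$ the indicator function of $\mathcal E$.

For (c), by (a) and Markov's inequality we have $\sum_x\omega(x)^2\le n/32$ with probability at least $0.9$. In that case at most $n/(8\cdot4^k)$ vertices have level $k$, and only these are mapped into $U_k$. By \eqref{eq:pool}, every pool of level $k$ has at least $n/(2\cdot4^k)$ elements. So no pool is ever half used, and $\psi$ is injective.
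\end{proof}

In particular, we recover the multicolor Burr--Erd\H os theorem (see \cite{L,FSSZ}).

\begin{corollary}\label{cor:BE}
For all $r,d,\alpha$ there is $c_0>0$ such that every $r$-edge colored graph on $w$ vertices with independence number at most $\alpha$ contains a monochromatic copy of each $d$-degenerate graph with at most $c_0w$ vertices.
\end{corollary}

\begin{proof}
By decreasing $c_0$ we may assume that $w$ is large. Apply Observation \ref{ob:ramsey} with $s=q$ to $M$ disjoint sets of size $n=\lfloor w/M\rfloor$. Then use Lemma \ref{lm:frames} and Lemma \ref{lm:process}(c) in the resulting color.
\end{proof}

\section{Covers of a prescribed set}\label{sc:cover}

In this section there are no colors. We show that a small set of attached vertices can be covered by $O(\lambda)$ disjoint members of a $(d,\lambda)$-sequence, starting with the case of regular pairs.

\begin{lemma}\label{lm:key}
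For all $d$ and $0<\delta<1$ there are $\eps>0$ and $J_0\ge1$ such that the following holds. Let $\FF$ be a $(d,\lambda)$-sequence and let $J=\lceil J_0\lambda\rceil$. Suppose that $V_1,\dots,V_q,L$ are disjoint vertex sets in a graph $G$ such that
\begin{enumerate}[$($i$)$]
\item the $V_i$ have size $n$ and are pairwise $\eps$-regular,
\item $m=|L|\ge2$ and $Jm\le\eps n$,
\item every $v\in L$ is $\delta$-attached to $(V_1,\dots,V_q)$.
\end{enumerate}
Then $G[V_1\cup\dots\cup V_q\cup L]$ contains $J$ disjoint copies of $F_m$ which together cover $L$.
\end{lemma}

\begin{proof}
Delete all other vertices of $G$. By (iii), the clique density of $(V_1,\dots,V_q)$ and the densities $\rho_{ij}$ of the pairs $(V_i,V_j)$ are at least $\delta$, and $|N_j[v]|\ge\delta n$ for all $v\in L$ and all $j$. We use the notation of Section \ref{sc:embed}. Let
\[
b=4d,\qquad\ell=qt+d,\qquad\pi=\delta^\ell,\qquad\beta=\pi\delta/2,\qquad\sigma=\beta^2/8 .
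\]
Choose $\gamma>0$ and then $J_0$ so that
\begin{equation}\label{eq:constants}
\frac{2b}{\delta}\,(20q\gamma)^{1/2}\le\frac{\sigma^b}4,\qquad
J_0\ge\frac1{\pi^2\gamma},\qquad J_0\ge\frac{20qb}{\sigma^{2b}} .
\end{equation}
Finally, let $\eps$ be sufficiently small in terms of all these numbers, $p$ and $B$. By (ii), this also makes $n$ as large as we need.

Let $F$ be the disjoint union of $J$ copies of $F_m$, with a proper $q$-coloring $\chi$. Take the independent set of Observation \ref{ob:slots} in $F_m$, and let $I\subseteq V(F)$ be the union of its $J$ copies. We call its elements \emph{slots}. For $y\in V(F)$ let $w_y$ be the number of slots adjacent to $y$, and let $W=\sum_yw_y$. Then
\begin{equation}\label{eq:weights}
|I|\ge\frac{Jm}{2q},\qquad W\le b|I|,\qquad w_y\le\Delta:=\frac{\lambda m}{\log m},
\end{equation}
and each copy of $F_m$ carries weight $W/J$.

Give each copy its own uniformly random good frame, independently, and run the process on $F$. We say that a slot \emph{accepts} $v\in L$ if $\psi$ maps all its neighbors into $N(v)$. Our goal is an injective $\psi$ for which every $v\in L$ is accepted by at least $m$ slots.

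For a vertex $y$ with $\chi(y)=j$, let $Z(y)$ be the sequence $(T(y)_{-j},\psi(P(y)))$, so that $\Gamma(y)=N_j[Z(y)]$. It has at most $\ell$ entries, and the parts $V_i$ containing them are determined by $y$ alone. Let $\pi_y\ge\pi$ be the product of the corresponding densities $\rho_{ij}$, one for each entry. Define a function on $V$ by
\[
g_y=\pi_y^{-1}\one_{\Gamma(y)}-\one_{V_j},
\]
and write $\langle f,g\rangle=\frac1n\sum_{u\in V}f(u)g(u)$. We always have $|\langle g_y,g_z\rangle|\le\pi^{-2}$.

\begin{claim}\label{cl:orth}
If $y$ and $z$ lie in different copies of $F_m$, then $\EE|\langle g_y,g_z\rangle|\le\gamma$.
\end{claim}

\begin{proof}[Proof of the Claim]
We may assume that $\chi(y)=\chi(z)=j$, as otherwise the supports are disjoint. Then
\begin{equation}\label{eq:inner}
\langle g_y,g_z\rangle=\frac{|N_j[Z(y),Z(z)]|}{n\pi_y\pi_z}-\frac{|N_j[Z(y)]|}{n\pi_y}-\frac{|N_j[Z(z)]|}{n\pi_z}+1 .
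\end{equation}
This is a function of $T(y)$, $T(z)$ and $\psi\uhp S$, where $S$ is the disjoint union of $P(y)$ and $P(z)$. The right side makes sense for arbitrary values of these vertices in their respective parts. Let $\mathcal E$ be the set of values for which its absolute value exceeds $\gamma/2$. By Lemma \ref{lm:inter}, the uniform measure $\gamma'$ of $\mathcal E$ is arbitrarily small if $\eps$ is small enough.

For each pair $(T,T')\in\bigl(\prod_iV_i^t\bigr)^2$, let $e(T,T')$ be the uniform measure of the corresponding section of $\mathcal E$. By Lemma \ref{lm:frames}, the pair $(T(y),T(z))$ takes each value with probability at most $(2/p)^2n^{-2qt}$. Applying Lemma \ref{lm:process}(b) conditionally on all frames, and then concavity, we get
\[
\PP(\mathcal E)\le(2/p)^2n^{-2qt}\sum_{T,T'}B\,e(T,T')^{1/2}\le(2/p)^2B\sqrt{\gamma'} .
\]
For small $\eps$ this is at most $\pi^2\gamma/2$, and the claim follows.
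\end{proof}

Call $y$ \emph{poor} for $v\in L$ if
\[
|\Gamma(y)\cap N(v)|<\tfrac12\pi_y\,|N_{\chi(y)}[v]| .
\]
Whether this happens is decided before $\psi(y)$ is chosen.

\begin{claim}\label{cl:poor}
With probability at least $0.9$ the following holds for all $v\in L$: at most $\sigma^b|I|/4$ slots have a neighbor that is poor for $v$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\Xi=\sum_{y,z}w_yw_z|\langle g_y,g_z\rangle|$. The pairs $(y,z)$ within the same copy have total weight $W^2/J$. So Claim \ref{cl:orth} and \eqref{eq:constants} give
\[
\EE\,\Xi\le\Bigl(\gamma+\frac1{\pi^2J}\Bigr)W^2\le2\gamma W^2 .
\]
Thus $\Xi\le20\gamma W^2$ with probability at least $0.9$. Assume this, and take any $v\in L$. Let $Y$ be the set of vertices that are poor for $v$, and let $f=\one_{N(v)\cap V}$. Then $\langle f,f\rangle\le q$, and $\langle g_y,f\rangle<-\delta/2$ for $y\in Y$. By the Cauchy--Schwarz inequality,
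\[
\frac\delta2\sum_{y\in Y}w_y\le\Bigl|\Bigl\langle\sum_{y\in Y}w_yg_y,\,f\Bigr\rangle\Bigr|\le(q\,\Xi)^{1/2}\le(20q\gamma)^{1/2}\,b|I| .
\]
By \eqref{eq:constants}, $\sum_{y\in Y}w_y\le\sigma^b|I|/4$. This sum bounds the number of slots with a neighbor in $Y$.
\end{proof}

Call $y$ \emph{successful} for $v$ if either $y$ is poor for $v$ or $\psi(y)\in N(v)$.

\begin{claim}\label{cl:success}
With probability at least $0.9$ the following holds for all $v\in L$: at least $\sigma^b|I|/2$ slots have only neighbors that are successful for $v$.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $v$ and the frames, and consider the moment when $\psi(y)$ is chosen. Suppose that $y$ is not poor for $v$. Then $|\Gamma(y)\cap N(v)|\ge\beta n$, so $\omega(y)\le1/\beta$ and the level $k$ of $y$ satisfies $2^k\le2/\beta$. By \eqref{eq:U} applied to $N_{\chi(y)}[Z(y),v]$, the pool of $y$ contains at least $\beta^2n/4$ neighbors of $v$. At most $Jm\le\eps n\le\beta^2n/8$ of them have been used. Hence $\psi(y)\in N(v)$ with probability at least $\sigma$.

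So every vertex is successful with probability at least $\sigma$, whatever the earlier choices were. Therefore the set of successful vertices can be coupled to contain a random set $R\subseteq V(F)$ that includes each vertex independently with probability $\sigma$. Let $X$ be the number of slots all of whose neighbors lie in $R$. Then $\EE X\ge\sigma^b|I|$. Changing the status of $y$ changes $X$ by at most $w_y$, and $\sum_yw_y^2\le\Delta b|I|$. By McDiarmid's inequality, \eqref{eq:weights} and \eqref{eq:constants},
\[
\PP\bigl(X<\sigma^b|I|/2\bigr)\le\exp\Bigl(-\frac{\sigma^{2b}|I|}{2b\Delta}\Bigr)\le\exp\Bigl(-\frac{\sigma^{2b}J_0\log m}{4qb}\Bigr)\le m^{-5}.
\]
Summing over $v\in L$ gives a failure probability of at most $m^{-4}<0.1$.
\end{proof}

By Lemma \ref{lm:process}(c), there is an outcome in which $\psi$ is injective and the conclusions of Claims \ref{cl:poor} and \ref{cl:success} hold. A slot whose neighbors are all successful for $v$, and none of them poor for $v$, accepts $v$. So every $v\in L$ is accepted by at least
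\[
\frac{\sigma^b|I|}4\ge\frac{\sigma^bJ_0m}{8q}\ge m
\]
slots. Choose distinct slots $u_v$ such that $u_v$ accepts $v$, and change $\psi(u_v)$ to $v$ for all $v\in L$. Since $I$ is independent, the new map is still an embedding of $F$, and its range contains $L$.
\end{proof}

Now we remove the regularity assumption.

\begin{lemma}\label{lm:cover}
For all $d$ and $0<\delta<1$ there is $C_1\ge1$ such that the following holds. Let $\FF$ be a $(d,\lambda)$-sequence, and let $Q_1,\dots,Q_q,L$ be disjoint vertex sets in a graph $G$. Suppose that $|Q_i|\ge C_1\lambda|L|$ for all $i$, and that every $v\in L$ is $\delta$-attached to $(Q_1,\dots,Q_q)$. Then $L$ can be covered by at most $C_1\lambda$ disjoint copies of members of $\FF$ in $G[Q_1\cup\dots\cup Q_q\cup L]$, which have at most $C_1\lambda|L|$ vertices altogether.
\end{lemma}

\begin{proof}
Take $\eps\le\delta/4$ and $J_0$ from Lemma \ref{lm:key} applied with $\delta/8$, and let $J=\lceil J_0\lambda\rceil\le2J_0\lambda$. Take $h_0$ from Lemma \ref{lm:reg} applied with $\eps/2$, and let $C_1$ be large. We may assume that $L\neq\emptyset$, so $N=\min_i|Q_i|$ is large.

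Replace $Q_1,\dots,Q_q$, one at a time, by random $N$-element subsets. For a given $v\in L$, the proportion of transversals that are cliques in $N(v)$ drops by more than $\delta/(2q)$ in one such step with probability at most $\exp(-\delta^2N/(2q^2))$, by Hoeffding's inequality. Since $|L|\le N$, we can make the choices so that all $v\in L$ remain $\delta/2$-attached.

Apply Lemma \ref{lm:reg}, and let $n_1\ge N/h_0$ be the size of the clusters. Call a $q$-tuple of clusters, one from each $Q_i$, \emph{regular} if all its pairs are $\eps/2$-regular. All but at most $\eps N^q\le\delta N^q/4$ transversals of $(Q_1,\dots,Q_q)$ belong to regular tuples. So each $v\in L$ is $\delta/4$-attached to some regular tuple. This divides $L$ into at most $h_0^q$ groups, one for each tuple.

We cover the groups one by one, using at most $J$ copies and at most $J|L'|$ vertices for a group $L'$. A group with one vertex is a copy of $F_1$. For a larger group, delete exactly $J|L|$ vertices from each cluster of its tuple, including all vertices used so far. As $C_1$ is large, we have
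\[
J|L|\le\min\{\delta/(8q),\,\eps/2\}\cdot n_1 .
\]
So the remaining sets have a common size $n\ge n_1/2$ and are pairwise $\eps$-regular. Every $v\in L'$ is $\delta/8$-attached to them, and $J|L'|\le\eps n$. Hence Lemma \ref{lm:key} covers $L'$ as required. In total we use at most $h_0^qJ\le C_1\lambda$ copies and at most $J|L|\le C_1\lambda|L|$ vertices.
\end{proof}

\section{Partitions of finite graphs}\label{sc:finite}

We are ready to state our main result, which contains \eqref{eq:main} as the case $\alpha=1$.

\begin{theorem}\label{tm:main}
For all $r,d,\alpha$ there is $C$ such that
\[
\Cov{G}{\FF}{r,\,C\lambda}
\]
for every $\lambda\ge1$, every $(d,\lambda)$-sequence $\FF$ and every finite graph $G$ of independence number at most $\alpha$.
\end{theorem}

Fix $\FF$ and an $r$-edge coloring of $G$. A \emph{piece} is a monochromatic copy of a member of $\FF$. All constants below depend only on $r,d,\alpha$. Let $c_0<1$ be given by Corollary \ref{cor:BE} for $400d$-degenerate graphs.

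\subsection{Absorbers}

The covering lemma uses up vertices over which we have no control. So we need a reservoir that can still be partitioned after it has lost an arbitrary part of moderate size. The idea of reserving such a structure goes back to \cite{EGyP}.

\begin{lemma}\label{lm:absorber}
There are $c_2>0$, $C_2$ and $w_0$ such that for every $W\subseteq V(G)$ with $|W|\ge w_0$ there are sets $Q\subseteq A\subseteq W$ with $|Q|\ge c_2|W|$ and the following property. For every $X\subseteq Q$ with $|X|\le|Q|/2$, the set $A\setminus X$ can be partitioned into at most $C_2$ pieces.
\end{lemma}

\begin{proof}
Let $h=\lfloor c_0|W|/(7q)\rfloor$ and $m=6qh$. By Observation \ref{ob:slots}, $F_m$ has an independent set $I$ of exactly $3h$ vertices of degree at most $4d$. Take the bipartite graph of Lemma \ref{lm:template} between $I$ and a set $Y\cup Z$ of new vertices, and call it the template.

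Form a graph $F^*$ by adding $Y\cup Z$ to $F_m-I$. Join each $z\in Y\cup Z$ to all $F_m$-neighbors of all its template-neighbors. The new vertices are independent and have degree at most $400d$, so $F^*$ is $400d$-degenerate. It has $m+h\le c_0|W|$ vertices. By Corollary \ref{cor:BE}, $W$ contains a monochromatic copy of $F^*$, which we identify with $F^*$. Put $A=V(F^*)$ and $Q=Z$, so that $|Q|=2h$.

Let $X\subseteq Z$ with $|X|\le h$. Any set of at least $h$ vertices contains pieces of all orders up to $c_0h$. So we can remove at most $2/c_0+1$ disjoint pieces from $Z\setminus X$ and leave a set $Z'$ of exactly $h$ vertices. The template has a perfect matching between $I$ and $Y\cup Z'$. Replacing each $u\in I$ by its partner, we obtain a monochromatic copy of $F_m$ whose vertex set is $(V(F_m)\setminus I)\cup Y\cup Z'$. This is exactly the rest of $A\setminus X$.
\end{proof}

\subsection{The proof of Theorem \ref{tm:main}}

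The vertices left over after a greedy covering need not be attached to anything. In that case we start again inside the leftover, and Ramsey's theorem limits the number of repetitions. Related iterations are used in \cite{BCFPS,CM}, and the nested ultrafilter construction of \cite{ESSS} is an infinite counterpart.

\begin{proof}[Proof of Theorem \ref{tm:main}]
Take $M$ from Observation \ref{ob:ramsey} with $s=q+1$, and let $\delta=1/\bigl(2r\binom M{q+1}\bigr)$. Take $C_1$ from Lemma \ref{lm:cover} applied with $\delta/2$, and let
\[
\eta=\frac{\delta}{2qMC_1\lambda}.
\]
We construct sets $V(G)=W_1\supseteq W_2\supseteq\cdots$. Suppose that $W_i$ is defined. If $|W_i|<w_0$, then we partition $W_i$ into single vertices and stop. Otherwise we do the following.
\begin{enumerate}[(1)]
\item Choose $Q_i\subseteq A_i\subseteq W_i$ by Lemma \ref{lm:absorber}.
\item Remove pieces from $W_i\setminus A_i$ until the remaining set $R_i$ satisfies $|R_i|\le\eta|Q_i|$. Any $w\ge1$ vertices contain a piece of order $\max\{1,\lfloor c_0w\rfloor\}\ge c_0w/2$. As $|Q_i|\ge c_2|W_i|$, this step needs only $O(1+\log\lambda)$ pieces.
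\item Let $L_i$ be the set of those vertices of $R_i$ that are $\delta$-attached, in some color, to some $q$ of the sets $Q_1,\dots,Q_i$. Put $W_{i+1}=R_i\setminus L_i$.
\end{enumerate}
The sets $A_i$ and $L_i$ are pairwise disjoint, and $|Q_1|\ge|Q_2|\ge\cdots$.

\begin{claim}
Fewer than $M$ sets $Q_i$ are constructed.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise Observation \ref{ob:ramsey} gives indices $i_1<\dots<i_q<j$ such that $(Q_{i_1},\dots,Q_{i_q},Q_j)$ has clique density at least $\delta$ in some color. By averaging, some $v\in Q_j$ is $\delta$-attached to $(Q_{i_1},\dots,Q_{i_q})$ in that color. But $v\in W_j=R_{j-1}\setminus L_{j-1}$, which contradicts the definition of $L_{j-1}$.
\end{proof}

It remains to partition the union of the sets $A_i$ and $L_i$. Divide each $L_i$ into at most $r\binom Mq$ groups, according to a color and a $q$-tuple of sets to which the vertex is attached. We cover the groups one after another by Lemma \ref{lm:cover}, applied in the color of the group to the still unused parts of its $q$ sets.

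Let us check that this is possible. Covering $L_i$ takes vertices from $Q_j$ only if $j\le i$, and then it takes at most
\begin{equation}\label{eq:budget}
C_1\lambda|L_i|\le C_1\lambda\eta|Q_j|=\frac{\delta|Q_j|}{2qM}
\end{equation}
of them. So each $Q_j$ loses at most $\delta|Q_j|/(2q)$ vertices during the whole procedure. Consequently, every vertex of a group remains $\delta/2$-attached to the unused parts of its sets. By \eqref{eq:budget}, these parts have at least $|Q_j|/2\ge C_1\lambda|L_i|$ elements. Hence Lemma \ref{lm:cover} applies each time.

Finally, each $A_j$ has lost only a subset of $Q_j$ of size at most $|Q_j|/2$. By Lemma \ref{lm:absorber}, the rest of $A_j$ can be partitioned into at most $C_2$ pieces. Altogether the number of pieces is at most
\[
w_0+M\Bigl(O(1+\log\lambda)+r\binom MqC_1\lambda+C_2\Bigr)=O(\lambda).\qedhere
\]
\end{proof}

\subsection{Sharpness}

The next construction is a variant of Pokrovskiy's example with stars. It works even if the pieces are allowed to overlap.

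\begin{theorem}\label{tm:sharp}
If $N$ is sufficiently large and $1\le\lambda\le\log N$, then there is a $(1,\lambda)$-sequence $\FF$ such that
\[
\notCov{K_N}{\FF}{2,\,\lambda/4}.
\]
\end{theorem}

\begin{proof}
For $n\ge2$ let $F_n$ be the disjoint union of $s_n=\lceil(\log n)/\lambda\rceil$ stars whose orders differ by at most one. A single vertex counts as a star. Then $\Delta(F_n)<n/s_n\le\lambda n/\log n$, and for $n\le N$ the graph $F_n$ consists of at most $2(\log N)/\lambda$ stars.

Color the edges of $K_N$ uniformly at random with two colors. Take $z\le(\log N)/2$ distinct vertices and prescribe a color for each. The probability that no other vertex is joined to each of them in its prescribed color is
\[
(1-2^{-z})^{N-z}\le e^{-\sqrt N/2}.
\]
There are at most $(2N)^{\log N}$ such prescriptions, so in some coloring all of them are realized.

In this coloring, consider at most $(\log N)/2$ disjoint monochromatic stars. Some vertex is joined to each center in the color opposite to that of its star, and this vertex is not covered. So a partition needs more than $(\log N)/2$ stars, and hence more than $\lambda/4$ members of $\FF$.
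\end{proof}

The same coloring shows that no function $g(n)$ with $g(n)\log n/n\to\infty$ can replace $\lambda n/\log n$. Indeed, take for $F_n$ a union of $\lceil n/g(n)\rceil=o(\log n)$ nearly equal stars when $n$ is large. Then the number of pieces tends to infinity with $N$.

\section{Partitions of $K_\NN$}\label{sc:infinite}

Combining Theorem \ref{tm:main} with the ultrafilter method of \cite{ESSS}, we obtain partitions of $K_\NN$ with no exceptional set. Powers of paths are the simplest special case.

\begin{theorem}\label{tm:infinite}
For all $r,d$ there is $C$ such that the following holds. Let $H$ be a locally finite graph on $\{1,2,\dots\}$ whose initial segments $F_n=H[\{1,\dots,n\}]$ form a $(d,\lambda)$-sequence. Then the vertex set of every $r$-edge colored $K_\NN$ can be partitioned into at most $C\lambda$ monochromatic copies of $H,F_1,F_2,\dots$.
\end{theorem}

\begin{proof}
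By Theorem \ref{tm:main}, it is enough to cover all but finitely many vertices by at most $r^{rd}$ disjoint monochromatic copies of $H$. This part of the argument follows \cite{ESSS}; see also \cite{CDM}.

An infinite set $X\subseteq\NN$ can be split into $r$ classes as follows. Fix a non-principal ultrafilter on $X$, and put $v\in X$ into class $c$ if its neighborhood of color $c$ in $X$ belongs to the ultrafilter. Any finitely many vertices of class $c$ then have infinitely many common neighbors of color $c$ in $X$. Start with $\NN$ and split every infinite class again, to depth $rd$. Apart from a finite set, $\NN$ is the union of the at most $r^{rd}$ infinite classes of depth $rd$.

Let $W_0$ be one of these classes. Some color $c$ occurs at least $d$ times among the $rd$ steps leading to $W_0$. Let $W_1\subseteq\dots\subseteq W_d$ be the sets that were split at $d$ such steps. For $1\le j\le d$, every finite subset of $W_{j-1}=W_0\cup\dots\cup W_{j-1}$ has infinitely many common neighbors of color $c$ in $W_j$.

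By compactness, $V(H)$ is a disjoint union of independent sets $H^0,\dots,H^d$, and we may assume that $H^0$ is infinite. Since $H$ is locally finite, we can list its vertices in order type $\omega$ so that each comes after all its neighbors in classes of smaller index.

We build one copy of $H$ for each class $W_0$, in the corresponding color $c$. The copies take turns, and each embeds the next vertex $x$ of the list in its turn. If $x\in H^0$, then $x$ has no earlier neighbor, and we map it to the least vertex of $W_0$ not yet used by any copy. If $x\in H^j$ with $j\ge1$, then its earlier neighbors have been mapped into $W_{j-1}$, and we map $x$ to an unused common neighbor of color $c$ of their images in $W_j$. The resulting copies are disjoint. Since $H^0$ is infinite, together they cover every class $W_0$.
\end{proof}

Local finiteness cannot be dropped when $r\ge3$. Corsten, DeBiasio and McKenney \cite{CDM} gave $3$-edge colorings of $K_\NN$ in which every monochromatic copy of the infinitely branching tree has arbitrarily small upper density. This tree can be enumerated so that the degrees in its initial segments grow as slowly as we like.

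\section{Open problems}\label{sc:problems}

Our proof determines the dependence on $\lambda$. Because of the regularity lemma it gives a very poor dependence on $r$ and $d$, and for graphs of bounded degree the bounds of \cite{GS,CM} are much better. The dependence on $r$ is not linear even for paths, as Li and Wang \cite{LW} recently showed.

\begin{prob}
For fixed $r$, can the constant in \eqref{eq:main} be taken to be $2^{O(d)}$?
\end{prob}

Fox, Sankar, Simkin and Zhou \cite{FSSZ} proved that uniform hypergraphs have linear Ramsey numbers if their $1$-skeletons have bounded degeneracy. Our Claim \ref{cl:orth} relies on the regularity of pairs and does not carry over directly to hypergraphs.

\begin{prob}
Does \eqref{eq:main} hold for complete $k$-uniform hypergraphs and sequences of $k$-uniform hypergraphs whose $1$-skeletons form a $(d,\lambda)$-sequence?
\end{prob}

Finally, the obstructions that we know of are large Ramsey numbers and small dominating sets. We ask whether there are others.

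\begin{prob}
Suppose that the graphs $F_n$ have maximum degree $O(n/\log n)$ and $r$-color Ramsey numbers $O(n)$ for every fixed $r$. Does it follow that for every $r$ there is $m$ such that $\Cov{K_N}{\FF}{r,m}$ for all $N$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BKTW} J. B\"ottcher, Y. Kohayakawa, A. Taraz, A. W\"urfl, An extension of the blow-up lemma to arrangeable graphs, \emph{SIAM J. Discrete Math.} 29 (2015).

\bibitem{BE} S. A. Burr, P. Erd\H os, On the magnitude of generalized Ramsey numbers for graphs, in: \emph{Infinite and Finite Sets I}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975.

\bibitem{BCFPS} S. Bustamante, J. Corsten, N. Frankl, A. Pokrovskiy, J. Skokan, Partitioning edge-colored hypergraphs into few monochromatic tight cycles, \emph{SIAM J. Discrete Math.} 34 (2020).

\bibitem{CL} W. Chen, Q. Lin, Ramsey numbers of degenerate graphs: a single-exponential bound, arXiv:2612.04043.

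\bibitem{CDM} J. Corsten, L. DeBiasio, P. McKenney, Density of monochromatic infinite subgraphs II, \emph{Forum Math. Sigma} 13 (2025), e91.

\bibitem{CM} J. Corsten, W. Mendon\c ca, Tiling edge-coloured graphs with few monochromatic bounded-degree graphs, \emph{Combinatorica} 44 (2024).

\bibitem{DS} N. Dragani\'c, B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.

\bibitem{ESSS} M. Elekes, D. T. Soukup, L. Soukup, Z. Szentmikl\'ossy, Decompositions of edge-colored infinite complete graphs into monochromatic paths, \emph{Discrete Math.} 340 (2017).

\bibitem{EGyP} P. Erd\H os, A. Gy\'arf\'as, L. Pyber, Vertex coverings by monochromatic cycles and trees, \emph{J. Combin. Theory Ser. B} 51 (1991).

\bibitem{FSSZ} J. Fox, M. Sankar, M. Simkin, Y. Zhou, Ramsey and Tur\'an numbers of sparse hypergraphs, arXiv:2401.00359.

\bibitem{GS} A. Grinshpun, G. N. S\'ark\"ozy, Monochromatic bounded degree subgraph partitions, \emph{Discrete Math.} 339 (2016).

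\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963).

\bibitem{KS} J. Koml\'os, M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in: \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol. 2, J\'anos Bolyai Math. Soc., 1996.

\bibitem{L} C. Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017).

\bibitem{LW} H. Li, L. Wang, Superlinear lower bounds for monochromatic path partitions, arXiv:2608.09895.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in: \emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, 1989.

\bibitem{M} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019).

\bibitem{R} R. Rado, Monochromatic paths in graphs, \emph{Ann. Discrete Math.} 3 (1978).

\end{thebibliography}

\end{document}
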